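\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\title[N\"obeling's theorem and choice]{All Specker groups are free only if choice holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HEG}{\operatorname{HEG}}
\newcommand{\Bd}{\mathcal{BD}}
\newcommand{\Scat}{\mathcal{SCAT}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\begin{abstract}
N\"obeling proved that every Specker group is free abelian, and in particular that the bounded integer-valued functions on any set form a free abelian group. We prove that over ZF the first statement is equivalent to the axiom of choice and the second is not. Choice holds as soon as there is one nonzero ring over which all Specker modules are summands of direct sums of finitely generated modules. On the other hand, there is a model of ZF + DC with no well-ordering of the reals in which the bounded functions on every set form a free abelian group, every power of $\Q$ has a Hamel basis, and the bounded and scattered subgroups of the Hawaiian earring group are free.
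\end{abstract}

\maketitle

\begin{section}{Introduction}

Some of the best known freeness theorems concern uncountable groups in which no basis is in sight. Specker \cite{Sp} used the continuum hypothesis to find a basis for the group of bounded integer sequences. N\"obeling \cite{No} then proved that for every set $X$ the group $\B(X)$ of bounded functions $X\to\Z$ is free abelian, and more generally that every \emph{Specker group} is. A Specker group is a subgroup of some $\B(X)$ which contains, along with $f$, the characteristic function of $f^{-1}(n)$ for each $n\neq 0$. The general theorem, read as the freeness of $C(S,\Z)$ for profinite $S$, underlies the theory of solid abelian groups (see \cite{A}). The Hawaiian earring group has two analogous free subgroups, the group $\Bd$ of bounded words \cite{Z} and the group $\Scat$ of scattered words \cite{CC}. We ask how much of the axiom of choice can be recovered from these theorems.

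As usual ZF is Zermelo-Fraenkel set theory, including foundation, ZFC is ZF with the axiom of choice, and DC is the axiom of dependent choice. Blass \cite{Bl2} showed that the freeness of $\B(\omega)$ needs some choice. Corson and Shelah \cite{CS} showed in ZF + DC that if all sets of reals have the Baire property, then none of $\B(\omega)$, $\Bd$, $\Scat$ is free and no infinite power of $\Q$ has a Hamel basis. These results leave open whether the freeness theorems imply the axiom of choice, or even a well-ordering of the reals.

Section \ref{SectionA} settles this for N\"obeling's general theorem. Specker modules over a ring $R$ are defined like Specker groups, with values in $R$ (Definition \ref{specker}).

\begin{bigtheorem}\label{equivalence} (ZF) The following are equivalent:
\begin{enumerate}
\item The axiom of choice.
\item Every Specker group is free abelian.
\item There is a nonzero ring $R$ such that every Specker $R$-module is a direct summand of a direct sum of finitely generated $R$-modules.
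\end{enumerate}
\end{bigtheorem}

\noindent The closest earlier results concern vector spaces. Blass \cite{Bl1} derived choice from the existence of bases over all fields, and Guo \cite{G} recently derived it from the existence of bases over any one field. Niemiro \cite{Ni} has also derived it from the Nielsen-Schreier theorem. The implication from (3) to (1) contains Guo's theorem, which our proof does not use. It allows an arbitrary ring, involves only a special class of modules, and does not ask for a basis. For instance, if choice fails then over every field some vector space is not even a direct sum of finite-dimensional subspaces (Corollary \ref{structure}).

In Sections \ref{Model} and \ref{SectionB} we show that the groups $\B(X)$, $\Q^X$, $\Bd$ and $\Scat$ behave in the opposite way.

\begin{bigtheorem}\label{consistency} If ZF is consistent, then so is ZF + DC together with all of the following:
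\begin{enumerate}
\item The reals cannot be well-ordered.
\item For every set $X$ the group $\B(X)$ is free abelian.
\item For every set $X$ the vector space $\Q^X$ has a basis.
\item The groups $\Bd$ and $\Scat$ are free.
\end{enumerate}
Statements (1)--(4) also hold in Cohen's first model, where countable choice fails.
\end{bigtheorem}

\noindent Beriashvili, Schindler, Wu and Yu \cite{BSWY} found a Hamel basis for $\mathbb{R}$ in Cohen's first model, and models of DC with such a basis and no well-ordering of $\mathbb{R}$ appear in \cite{BCSWY} and \cite{LZ}. From \cite{BSWY} we take the plan of building a basis one support at a time. The additional work lies in treating integer coefficients, nonabelian groups, and all sets $X$ at once. Our model of DC is a version of the one of Pincus \cite{P}. N\"obeling's bases consist of characteristic functions, and we do not claim this for the bases in Theorem \ref{consistency}.

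\end{section}

\begin{section}{Theorem \ref{equivalence} and its consequences}\label{SectionA}

Rings have an identity and modules are left modules. We need two classical theorems. The first is Bergman's form \cite{Be} of N\"obeling's theorem. The second is due to H. Rubin; see \cite[Theorem 9.1]{J}.

\begin{theorem}\label{Bergman} (ZFC) A torsion-free commutative ring which is generated by idempotents has free abelian additive group.
\end{theorem}

\begin{theorem}\label{Rubin} (ZF) If the power set of every ordinal can be well-ordered, then the axiom of choice holds.
\end{theorem}

\begin{definition}\label{specker} Let $\mathcal{I}$ be a nonempty family of subsets of a set $\Omega$, closed under finite unions and differences. The \emph{Specker $R$-module} of $\mathcal{I}$ consists of the functions $f:\Omega\to R$ with finite range such that $f^{-1}(r)\in\mathcal{I}$ for all $r\neq 0$.
\end{definition}

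\begin{definition} A \emph{resolution} of a module $V$ is a family $(\theta_j)_{j\in J}$ of endomorphisms such that each $\theta_j(V)$ lies in a finitely generated submodule, and for each $v\in V$ only finitely many $\theta_j(v)$ are nonzero and $v=\sum_j\theta_j(v)$. For a nonzero ring $R$, let $(\mathrm{S}_R)$ be the theory ZF + ``every Specker $R$-module has a resolution.''
\end{definition}

A summand $V$ of a direct sum $\bigoplus_{j\in J}P_j$ of finitely generated modules has a resolution: project to $P_j$ and then back to $V$. Our task is therefore to derive choice from $(\mathrm{S}_R)$.

A \emph{selector} for an equivalence relation is a function which is constant on each class and sends each class into itself. Two sequences of the same limit length $\lambda$ are \emph{eventually equal} if they agree on $[\beta,\lambda)$ for some $\beta<\lambda$. The diagonal argument in the next lemma is modeled on Chase's argument for maps from products to direct sums \cite{Ch}.

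\begin{lemma}\label{tails} $(\mathrm{S}_R)$ Let $Y$ be a nonempty set and $\Theta$ an ordinal. There is a single function $y\mapsto y^*$ which, for every limit $\lambda<\Theta$, restricts to a selector for eventual equality on $Y^{\lambda}$.
\end{lemma}

\begin{proof} By Hartogs' theorem take an ordinal $\kappa$ which does not inject into $\Pow(Y^{<\Theta}\times\omega)$. Let $\mathcal{I}$ consist of the subsets of $\Theta\times\kappa\times Y$ which meet each slice $\{\alpha\}\times\kappa\times Y$ in a finite set. Let $(\theta_j)_{j\in J}$ be a resolution of its Specker module $V$. The set $\Sigma_j$ of points at which some member of $\theta_j(V)$ is nonzero belongs to $\mathcal{I}$.

We define ordinals $\delta_\alpha<\kappa$ by recursion on $\alpha<\Theta$. For $\beta\leq\alpha$ and $y\in Y^\beta$ let $v_y\in V$ be the characteristic function of $\{(\gamma,\delta_\gamma,y_\gamma)\mid\gamma<\beta\}$, and put
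\[
J_\alpha=\{j\in J\mid \theta_j(v_y)\neq 0\text{ for some }y\text{ of length at most }\alpha\}.
\]
Let $\delta_\alpha$ be the least $\delta<\kappa$ such that $\{\alpha\}\times\{\delta\}\times Y$ misses $\Sigma_j$ for all $j\in J_\alpha$. Such a $\delta$ exists. Indeed each $y$ excludes finitely many ordinals, which can be listed in increasing order. If all were excluded then a subset of $Y^{<\Theta}\times\omega$ would map onto $\kappa$, contrary to the choice of $\kappa$.

Now let $\lambda<\Theta$ be a limit and $J'=\bigcup_{\alpha<\lambda}J_\alpha$. For $y\in Y^\lambda$ put
\[
w_y=\sum_{j\notin J'}\theta_j(v_y).
\]
If $y$ and $z$ agree on $[\beta,\lambda)$ then $v_y-v_z=v_{y\restriction\beta}-v_{z\restriction\beta}$, and so $w_y=w_z$. Also $v_y-w_y$ is a finite sum of terms $\theta_j(v_y)$ with all $j$ in a single $J_\beta$, $\beta<\lambda$. Hence $w_y$ agrees with $v_y$ on $\{\alpha\}\times\{\delta_\alpha\}\times Y$ for all sufficiently large $\alpha<\lambda$. Let $y^*_\alpha$ be the unique $u\in Y$ with $w_y(\alpha,\delta_\alpha,u)\neq 0$ if there is exactly one, and a fixed element of $Y$ otherwise. Then $y^*$ is eventually equal to $y$ and depends only on the class of $y$.
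\end{proof}

Write $f=^*g$ when $f$ and $g$ have the same domain and differ at finitely many points. The next lemma passes from well-ordered index sets to sets which are not yet known to be well-orderable.

\begin{lemma}\label{modfinite} $(\mathrm{S}_R)$ If $B\subseteq\Pow(\nu)$ for an ordinal $\nu$ and $Y$ is nonempty, then $=^*$ has a selector on $Y^B$.
\end{lemma}

\begin{proof} Fix $y_0\in Y$. Apply Lemma \ref{tails} to the set of partial functions from $B$ to $Y$, with an ordinal $\Theta$ which does not inject into $\Pow(B)$. Given a class $\mathcal{C}$ of $=^*$, we define a member of $\mathcal{C}$ without making further choices. Call a partial function \emph{correct} if it agrees with one, equivalently every, $f\in\mathcal{C}$ at all but finitely many points of its domain. We use two constructions.

(a) \emph{A sequence $(P_\alpha)_{\alpha<\lambda}$ of disjoint nonempty subsets of $B$, with $\lambda$ a limit, determines an ordinal $\beta<\lambda$ and a correct function with domain $\bigcup_{\beta\leq\alpha<\lambda}P_\alpha$.} Indeed $\lambda<\Theta$, and the sequences $y=(f\restriction P_\alpha)_{\alpha<\lambda}$ for $f\in\mathcal{C}$ are all eventually equal, so they have the same $y^*$. Take the least $\beta$ for which $\bigcup_{\beta\leq\alpha<\lambda}y^*_\alpha$ is a correct function with the required domain.

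(b) \emph{An infinite set $B'\subseteq B$ determines a correct function whose domain is a nonempty subset of $B'$.} Take the least $\xi<\nu$ which belongs to some but not all members of $B'$. It divides $B'$ into two nonempty parts. Keep an infinite part, preferring the one whose members contain $\xi$, and set the other aside. Repeating this on the kept part sets aside an $\omega$-sequence of disjoint nonempty sets, to which we apply (a).

Use (b) recursively to obtain correct functions $h_\alpha$ with nonempty domains $P_\alpha\subseteq B\setminus\bigcup_{\gamma<\alpha}P_\gamma$, stopping at the first $\eta$ for which $B\setminus\bigcup_{\gamma<\eta}P_\gamma$ is finite. By a second recursion define, for $\gamma\leq\eta$, a correct function $H_\gamma$ with domain $\bigcup_{\alpha<\gamma}P_\alpha$. Put $H_0=\emptyset$ and $H_{\gamma+1}=H_\gamma\cup h_\gamma$. At a limit $\lambda$, let $\beta$ and $h$ be the ordinal and function which (a) assigns to $(P_\alpha)_{\alpha<\lambda}$, and put $H_\lambda=H_\beta\cup h$. The $H_\gamma$ need not extend one another, but each step joins just two correct functions with disjoint domains, so they are all correct. Extending $H_\eta$ to $B$ by the value $y_0$ gives a member of $\mathcal{C}$.
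\end{proof}

It is a familiar device to encode a choice problem in the kernel of an augmentation map (see \cite{Ble}). Identifying two opposite corners of a cube turns such a kernel into a Specker module.

\begin{proof}[Proof of Theorem \ref{equivalence}] N\"obeling proved that (1) implies (2), and (2) implies (3) with $R=\Z$. Assume $(\mathrm{S}_R)$. Let $S=\Pow(\mu)$ for an ordinal $\mu$. By Theorem \ref{Rubin} it suffices to find a choice function on the nonempty subsets of $S$. Since $S$ is linearly ordered lexicographically, it is enough to assign to each nonempty $X\subseteq S$ a nonempty finite subset of $X$.

Say that $w:\Pow(X)\to R$ \emph{depends on} a finite set $F\subseteq X$ if $w(\sigma)=w(\sigma\cap F)$ for all $\sigma$. If there is such an $F$ then there is a least one, $d(w)$. Let $V_X$ be the module of those $w$ which depend on a finite set and satisfy $w(\emptyset)=w(X)$. For $x\in X$ let $\pi_x$ be the characteristic function of $\{\sigma\subseteq X\mid x\in\sigma\}$. Then $\pi_x(X)-\pi_x(\emptyset)=1$, and $\pi_x-\pi_y\in V_X$ for all $x,y\in X$.

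The sum $\bigoplus_X V_X$ is a Specker module on the disjoint union of the sets $\Pow(X)$. Fix one resolution of it. Restricting and projecting gives a resolution $(\theta_j)_{j\in J}$ of each $V_X$. Let $B$ be the set of finite subsets of $S$. Listing finite sets in increasing order shows that $B$ injects into the power set of an ordinal, so by Lemma \ref{modfinite} we may also fix a selector for $=^*$ on $\Pow(S)^B$. Everything below is defined from these two objects and $X$.

For each $j$ there is a least finite $F_j\subseteq X$ on which all members of $\theta_j(V_X)$ depend. For finite $F\subseteq X$ let $\theta_F=\sum_{F_j=F}\theta_j$. Then $\theta_F(v)$ depends on $F$, and $v=\sum_F\theta_F(v)$ is a finite sum for each $v\in V_X$. Define an equivalence relation on $X$ by
\[
x\sim_F y\quad\text{if and only if}\quad\theta_F(\pi_x-\pi_y)=0.
\]
For $x\in X$ define $f_x\in\Pow(S)^B$ by letting $f_x(F)$ be the $\sim_F$-class of $x$ when $F\subseteq X$, and $\emptyset$ otherwise. We have $f_x=^*f_y$ for all $x,y\in X$, so the selector gives one function $g$ with $g=^*f_x$ for every $x\in X$.

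Let $\mathcal{E}$ be the set of finite $F\subseteq X$ for which $g(F)$ is not a $\sim_F$-class. It is finite. For the other finite $F\subseteq X$ put $c_F(x)=\theta_F(\pi_x-\pi_z)$, where $z\in g(F)$. This does not depend on $z$, and it is zero whenever $g(F)=f_x(F)$. We may therefore form
\[
w_x=\pi_x-\sum_{F\notin\mathcal{E}}c_F(x).
\]
As $w_x(X)-w_x(\emptyset)=1$, the set $d(w_x)$ is nonempty. As $c_F(x)-c_F(y)=\theta_F(\pi_x-\pi_y)$, we have
\[
w_x-w_y=\sum_{F\in\mathcal{E}}\theta_F(\pi_x-\pi_y),
\]
and this function depends on $\bigcup\mathcal{E}$. Hence $d(w_x)\cup\bigcup\mathcal{E}$ is the same for all $x\in X$. It is the required nonempty finite subset of $X$.
\end{proof}

\begin{corollary}\label{structure} (ZF) Let $K$ be any division ring and $n\geq 2$ any integer. Each of the following is equivalent to the axiom of choice:
\begin{enumerate}
\item Over some nonzero ring every module is a direct sum of finitely generated submodules.
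\item Every $K$-vector space is a direct sum of finite-dimensional subspaces.
\item Every $K$-vector space is a direct summand of a space with a basis.
\item Every abelian group annihilated by $n$ is a direct sum of finite groups.
\end{enumerate}
\end{corollary}

\begin{proof} Under choice, (1)--(3) follow from the existence of bases and (4) from Pr\"ufer's theorem on bounded groups. Each statement implies (3) of Theorem \ref{equivalence}, with $R=\Z/n\Z$ in the last case.
\end{proof}

\end{section}

\begin{section}{Supports and ultrafilters}\label{Model}

We now describe the models for Theorem \ref{consistency}. The constructions and the ideas of this section are those of Halpern and L\'evy \cite{HLe} and Pincus \cite{P}. We include proofs because we need to control the parameters from which an ultrafilter is defined. The combinatorial input is the Halpern-L\"auchli theorem \cite{HLa} in the following form.

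\begin{theorem}\label{HL} (ZFC) Let $E_1,\ldots,E_k$ be nonempty countable metrizable spaces without isolated points, and color $\prod_l E_l$ with two colors. There are a color $\epsilon$ and nonempty open sets $V_l\subseteq E_l$ with the following property. Whenever each $\Pi_l$ is a finite family of nonempty open subsets of $V_l$, there are finite sets $F_l\subseteq E_l$, with $F_l$ meeting every member of $\Pi_l$, such that $\prod_l F_l$ has constant color $\epsilon$.
\end{theorem}

The usual statement concerns a two-coloring of $(2^{<\omega})^k$. It gives a color $\epsilon$ and nodes $\tau_l$ such that for each large $n$ there is a product $\prod_l T_l$ of color $\epsilon$ in which every length $n$ extension of $\tau_l$ has an extension in $T_l$. To deduce Theorem \ref{HL}, identify each $E_l$ with a dense subset of $2^\omega$ by Sierpi\'nski's theorem, choose a point of $E_l$ extending each node, and pull the coloring back.

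Work over $L$ and let $\ell$ be either $1$ or $\omega_1$. Put $I=\ell\times\omega$ and say that $(\alpha,n)\in I$ has \emph{level} $\alpha$. A forcing condition is a finite partial function $p$ on $I\times\omega$ such that each value $p(i,m)$ is $0$, $1$, or an index of lower level than $i$. This is a finite support product of countable posets, so it preserves $\omega_1$. Let $G$ be generic and $g=\bigcup G$. Unless we say otherwise we argue in $L[G]$.

By recursion on level define sequences $c_i$, $i\in I$, by putting $c_i(m)=g(i,m)$ if this is $0$ or $1$, and $c_i(m)=c_{g(i,m)}$ otherwise. Let $C_\alpha$ be the set of $c_i$ with $i$ of level $\alpha$, let $C_{<\alpha}=\bigcup_{\beta<\alpha}C_\beta$, and let $\vec C=(C_\alpha)_{\alpha<\ell}$. By genericity the sets $c_i^{-1}(0)\subseteq\omega$ are distinct, every $c\in C_\alpha$ has range $\{0,1\}\cup C_{<\alpha}$, and $C_\alpha$ is dense in $(\{0,1\}\cup C_{<\alpha})^\omega$. A \emph{basic set} in $C_\alpha$ consists of the members of $C_\alpha$ which extend a given finite sequence from $\{0,1\}\cup C_{<\alpha}$. The basic sets make $C_\alpha$ a countable metrizable space without isolated points. A \emph{box} in $C_\alpha^k$ is a product of basic sets, called its \emph{sides}.

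\begin{definition} A \emph{support} is a finite subset $s$ of some $C_\alpha$. We put $\lev(s)=\alpha$ if $s\neq\emptyset$, and $\lev(\emptyset)=-1$. Write $s\leq t$ if $s\subseteq t$ or $\lev(s)<\lev(t)$. Let $D_s$ be the class of sets definable in $L[G]$ from $s$, $\vec C$ and ordinals. Let $D=\bigcup_s D_s$, and let $N$ be the class of sets hereditarily in $D$.
\end{definition}

The order on supports is well-founded and any two supports have a join $s\vee t$. The members of $t$ lie in $D_t$, since they are distinguished by their zeros, and hence so do their values. Thus $s\leq t$ implies $D_s\subseteq D_t$. Every box in $C_\alpha^k$ lies in some $D_r$ with $\lev(r)<\alpha$.

We use the standard facts about ordinal definability. Each $D_s$ has a well-ordering defined uniformly from $s$ and $\vec C$, and ``least'' refers to it. The class $N$ is a model of ZF, and a subset of $N$ which lies in $D$ belongs to $N$. If $x$ is defined from $s$, $\vec C$, ordinals and a tuple $\bar c\in C_\alpha^k$, then varying the tuple in the definition gives a function $\Phi\in D_s$ on $C_\alpha^k$ with $\Phi(\bar c)=x$. When $\ell=1$, the model $N$ is Cohen's first model.

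\begin{lemma}\label{continuity} Let $z\in D_s$ with $\lev(s)\leq\alpha$, and let $\bar c$ be a tuple of distinct members of $C_\alpha\setminus s$. If a formula $\varphi(\bar c,z)$ holds, then $\varphi(\bar y,z)$ holds for all $\bar y$ in some box containing $\bar c$.
\end{lemma}

\begin{proof} A finitary level-preserving permutation $\pi$ of $I$ acts on conditions by $(\pi p)(\pi i,m)=\pi(p(i,m))$, where $\pi$ fixes $0$ and $1$. It sends the canonical name for $c_i$ to that for $c_{\pi i}$ and fixes the name for $\vec C$. Let $\bar\imath$ list the indices of $\bar c$, and let $J$ consist of the indices of the members of $s$ together with all indices of level below $\alpha$.

Replace $z$ by its definition, take $p\in G$ forcing $\varphi(\bar c,z)$, and let $p'$ be the restriction of $p$ to $(J\cup\bar\imath)\times\omega$. Given an extension $q$ of $p'$, some $\pi$ fixes $J\cup\bar\imath$ pointwise and moves the other indices occurring in $p$ away from those occurring in $q$. Then $\pi p$ is compatible with $q$ and forces the same statement. So $p'$ already forces it.

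Take $n$ larger than every $m$ mentioned in $p'$, and so large that the entries of $\bar c$ and the members of $s\cap C_\alpha$ have distinct restrictions to $n$. Suppose $\bar y$ has the same restrictions to $n$ as $\bar c$. Some $\pi$ fixes $J$ pointwise and takes $\bar\imath$ to the indices of $\bar y$. Then $\pi p'$ belongs to $G$ and forces $\varphi(\bar y,z)$.
\end{proof}

\begin{lemma}\label{least} For every $x\in D$ there is a least support $\supp(x)$ among those $s$ with $x\in D_s$.
\end{lemma}

\begin{proof} By well-foundedness it suffices to show that if $x\in D_t\cap D_u$ with $t,u$ incomparable, then $x\in D_v$ for some $v\leq t,u$. The supports $t$ and $u$ have the same level $\alpha$. Let $\bar b$ list $u\setminus t$ and write $x=\Phi(\bar b)$ with $\Phi\in D_{t\cap u}$. Since $x,\Phi\in D_t$, Lemma \ref{continuity} gives a box on which $\Phi$ has constant value $x$. The box lies in some $D_r$ with $\lev(r)<\alpha$, and we take $v=r\vee(t\cap u)$.
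\end{proof}

\begin{lemma}\label{basicfacts} In $N$ the reals cannot be well-ordered. If $\ell=\omega_1$ then $N$ satisfies DC.
\end{lemma}

\begin{proof} If a well-ordering of the reals of $N$ lay in $D_s$, then each $c_i^{-1}(0)$, and hence each $c_i$, would lie in $D_s$. For $c_i\notin s$ of level at least $\lev(s)$ this contradicts Lemma \ref{continuity}, because basic sets are infinite.

Let $\ell=\omega_1$, and let $E\in N$ be a relation on a nonempty set $X\in N$ in which every element has a successor. Choose an infinite $E$-chain in $L[G]$. As $\omega_1$ is preserved, a single $D_s$ contains $X$ and all terms of the chain. The set $X\cap D_s$ belongs to $N$ and is well-orderable there. The tree of finite $E$-chains from this set has an infinite branch in $L[G]$, so by absoluteness of well-foundedness it has one in $N$.
\end{proof}

\begin{lemma}\label{compact} Let $Y\in D_s$ be a subset of $D$, and let $K\in D_s$ be a nonempty closed subset of $2^Y$. Then some element of $K$ lies in $D_s$.
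\end{lemma}

\begin{proof} Fix $s$. Call such a $K$ \emph{minimal} if none of its nonempty closed proper subsets lies in $D_s$. Go through the closed subsets of $K$ which lie in $D_s$ in order, intersecting with each one whenever the result is nonempty. By compactness this produces a minimal subset of $K$. So it suffices to show that minimal sets are singletons. We show by induction on $\alpha$, for all $Y$ and all minimal $K$ at once, that the members of $K$ agree at each $y\in Y$ with $\lev(\supp(y))=\alpha$.

Let $Y^*$ be the set of coordinates at which the members of $K$ do not all agree, and suppose such a $y$ is in $Y^*$. Minimality gives $y\notin D_s$. So $\lev(s)\leq\alpha$ and $y=\Phi(\bar e)$, where $\Phi\in D_s$ and $\bar e\in C_\alpha^k$ lists the nonempty set $\supp(y)\setminus s$. Call a box $U\subseteq C_\alpha^k$ \emph{admissible} if $\Phi(U)\subseteq Y^*$ and its sides are disjoint from each other and from $s$. By Lemma \ref{continuity} there is an admissible box $U$.

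A \emph{pattern} is a tuple $\Pi=(\Pi_1,\ldots,\Pi_k)$ of nonempty finite families of basic sets in $C_\alpha$. It is \emph{inside} a box if each member of $\Pi_l$ is contained in the $l$-th side. Let $Y'$ be the set of pairs $(\Pi,\epsilon)$ with $\Pi$ a pattern and $\epsilon<2$. For $\chi\in K$ let $Z(\chi)\subseteq Y'$ consist of the pairs for which there are finite sets $F_l$, with $F_l$ meeting each member of $\Pi_l$, such that $\chi\circ\Phi$ is defined and has constant value $\epsilon$ on $\prod_lF_l$. Let $K'$ be the closure of $\{Z(\chi)\mid\chi\in K\}$ in $2^{Y'}$. Then $Y',K'\in D_s$, and every element of $Y'$ has a support of level below $\alpha$. By the induction hypothesis there is some $Z\in K'\cap D_s$.

Take a net $(\chi_i)$ in $K$ with $Z(\chi_i)\to Z$, and pass to a subnet converging to some $\chi\in K$. Membership in $Z(\chi)$ is witnessed by finitely many values of $\chi$, so $Z(\chi)\subseteq Z$. Apply Theorem \ref{HL} to the coloring $\chi\circ\Phi$ of $U$. We obtain a color $\epsilon$ and an admissible box such that $(\Pi,\epsilon)\in Z$ for every pattern $\Pi$ inside it. Fix $\epsilon$, and call the admissible boxes with this property \emph{good}. A box contained in a good box is good.

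Choose $n$ such that some good box has its sides given by sequences $\sigma_1,\ldots,\sigma_k$ of length $n$. Shrink every such good box by replacing each $\sigma_l$ with the concatenation $\sigma_l\sigma_1\cdots\sigma_k$. This gives a nonempty family $\mathcal{V}\in D_s$ of good boxes. The new sequences have a common length, and each determines its box and its index $l$. Hence all the sides of all the members of $\mathcal{V}$ are pairwise disjoint.

We claim that some member of $K$ has constant value $\epsilon$ on $\Phi(\bigcup\mathcal{V})$. Otherwise compactness gives distinct $V^1,\ldots,V^m\in\mathcal{V}$ and nonempty finite products $F^j=\prod_lF^j_l\subseteq V^j$ such that no member of $K$ has constant value $\epsilon$ on $\bigcup_j\Phi(F^j)$. By Lemma \ref{continuity} this remains true when each $c\in\bigcup_{j,l}F^j_l$ is replaced by an arbitrary point of a suitable basic neighborhood $O_c$, which we take within the side containing $c$. The pattern $\Pi^j$ given by $\Pi^j_l=\{O_c\mid c\in F^j_l\}$ is inside $V^j$, so $(\Pi^j,\epsilon)\in Z$. Since $Z\in K'$, there is one $\chi'\in K$ with $(\Pi^j,\epsilon)\in Z(\chi')$ for all $j$. The sets witnessing this provide a replacement in each $O_c$, and $\chi'$ has constant value $\epsilon$ on the images of the resulting products. This contradiction proves the claim.

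The members of $K$ described in the claim form a closed set in $D_s$, which by minimality is all of $K$. But $\Phi(\bigcup\mathcal{V})$ is a nonempty subset of $Y^*$, a contradiction.
\end{proof}

\begin{corollary}\label{ultrafilter} If $U\in N\cap D_s$ is nonempty, then the Boolean algebra $\Pow(U)\cap N$ has an ultrafilter which lies in $D_s$.
\end{corollary}

\begin{proof} Its ultrafilters form a nonempty closed subset of $2^{\Pow(U)\cap N}$ which lies in $D_s$.
\end{proof}

\end{section}

\begin{section}{Freeness without a well-ordering}\label{SectionB}

We treat the abelian groups of Theorem \ref{consistency} first and the groups of words afterwards. Let $R$ be $\Z$ or $\Q$. For $X\in N$ let $M(X)$ be the group $\B(X)$ of $N$ if $R=\Z$, and the space $\Q^X$ of $N$ if $R=\Q$. Fix a support $s$ with $X\in D_s$, and for $t\geq s$ put
\[
M_t=M(X)\cap D_t,\qquad M_{<t}=\sum_{s\leq u<t}M_u.
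\]
Let $\rk(s/s)=0$, and for $t>s$ let $\rk(t/s)$ be the ordinal $\omega\cdot\lev(t)+|t\setminus s|$. This rank is strictly increasing in $t$, and $\rk((t\vee s')/s')\leq\rk(t/s)$ whenever $s'\geq s$.

\begin{definition} A \emph{layer} at $t$ is a subset of $M_t$ which lies in $D_t$ and maps bijectively onto an $R$-basis of $M_t/M_{<t}$. We say that $t$ is \emph{separated} if
\[
M_t\cap\sum_{u\geq s,\ u\not\geq t}M_u=M_{<t}.
\]
Both notions are relative to $X$ and $s$.
\end{definition}

When $R=\Q$ a layer is obtained by going through $M_t$ in order and keeping each vector which is independent of the earlier ones modulo $M_{<t}$.

\begin{lemma}\label{glue} Let $\rho$ be an ordinal, and suppose that each $t\geq s$ with $\rk(t/s)<\rho$ is separated and has a layer. Let $B_t$ be the least layer at $t$. Then the union of these $B_t$ lies in $D_s$ and is a basis of $\sum_{\rk(t/s)<\rho}M_t$.
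\end{lemma}

\begin{proof} The union is defined from $X$, $s$, $\vec C$ and $\rho$. By induction on $t$ its span contains each of the $M_t$. Given a nontrivial linear relation, take $t$ maximal such that members of $B_t$ appear in it. The part of the relation coming from $B_t$ lies in $M_{<t}$ because $t$ is separated. This is impossible for a layer.
\end{proof}

The next lemma is where we use that $M(X)$ contains all functions on $X$, or all bounded ones. This allows a limit to be taken at each point of $X$ separately, an operation under which a general Specker group is not closed.

\begin{lemma}\label{separated} For all $X$ and $s$ as above, every $t\geq s$ is separated.
\end{lemma}

\begin{proof} We use induction on $\rho=\rk(t/s)$, for all $X$ and $s$ at once. The case $t=s$ is trivial, so let $t>s$ and $\alpha=\lev(t)$. Suppose that $f\in M_t$ is a finite sum $\sum_jf_j$, where $f_j\in M_{u_j}$ and $s\leq u_j\not\geq t$. Each $u_j$ has level at most $\alpha$. Let $\bar b\in C_\alpha^m$ list $(C_\alpha\cap\bigcup_ju_j)\setminus t$. If this set is empty then every $u_j<t$ and we are done.

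Put $v_j=u_j$ if $\lev(u_j)<\alpha$, and $v_j=s\vee(u_j\cap t)$ otherwise. Then $s\leq v_j<t$, and $f_j=\Phi_j(\bar b)$ for some $\Phi_j:C_\alpha^m\to M(X)$ in $D_{v_j}$. If $R=\Z$, take an integer $n$ bounding all the $|f_j|$ and replace by zero each value of $\Phi_j$ which is not bounded by $n$. By Lemma \ref{continuity} there is a box $U$ such that
\[
f=\sum_j\Phi_j(\bar y)\quad\text{for all }\bar y\in U.
\]
Take $r$ of level below $\alpha$ with $U\in D_r$, and replace each $v_j$ by $v_j\vee r$. We still have $v_j<t$. For $x\in X$ define $\phi_{j,x}\in M(U)$ by $\phi_{j,x}(\bar y)=\Phi_j(\bar y)(x)$. Then $\sum_j\phi_{j,x}$ is the constant function with value $f(x)$.

Suppose $R=\Z$. Take an ultrafilter in $D_r$ on $\Pow(U)\cap N$, by Corollary \ref{ultrafilter}, and let $g_j(x)$ be the limit of $\phi_{j,x}$ along it. The function $g_j$ is bounded by $n$ and lies in $D_{v_j}$. Hence $f=\sum_jg_j\in M_{<t}$.

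Suppose $R=\Q$. For $x\in X$ put $s_x=s\vee r\vee\supp(x)$, and let $W_x$ be the sum of the spaces $M(U)\cap D_w$ over all $w\geq s_x$ with $\rk(w/s_x)<\rho$. By the induction hypothesis Lemma \ref{glue} applies to $U$ and $s_x$, and gives a basis of $W_x$ in $D_{s_x}$. The constant function $1$ is a combination of basis vectors from the layer at $s_x$, and these belong to $D_{s_x}$. Rescaling one of their coordinate functionals gives a linear map $W_x\to\Q$ in $D_{s_x}$ which sends $1$ to $1$. Let $\mu_x$ be the least such map. The function $x\mapsto\mu_x$ lies in $D_{s\vee r}$. Now $\phi_{j,x}\in D_{v_j\vee s_x}$ and
\[
\rk((v_j\vee s_x)/s_x)\leq\rk(v_j/s)<\rho,
\]
so we may put $g_j(x)=\mu_x(\phi_{j,x})$. Again $g_j\in M_{v_j}$ and $f=\sum_jg_j$.
\end{proof}

Over $\Z$ we must still show that $M_t/M_{<t}$ is free. We embed it in a ring of germs by means of an iterated difference.

\begin{lemma}\label{layers} If $R=\Z$ then every $t\geq s$ has a layer.
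\end{lemma}

\begin{proof} It suffices to find a torsion-free commutative ring $T$ generated by idempotents and a homomorphism of groups $\Delta:M_t\to T$ with kernel $M_{<t}$, such that $T$, $\Delta$ and all elements of $T$ lie in $D_t$. For then the well-ordering of $D_t$ codes $T$ and the image of $\Delta$ by a set of ordinals $z\in D_t$. In the ZFC model $L[z]\subseteq D_t$ the coded image is a subgroup of a free abelian group by Theorem \ref{Bergman}, and so has a basis. The least preimages of the basis elements form a layer.

For $t=s$ take $T=M_s$. Otherwise let $\alpha=\lev(t)$ and let $\bar e=(e_1,\ldots,e_k)$ list $t\setminus s$. Let $T$ be the ring of bounded functions $C_\alpha^k\times X\to\Z$ which lie in $D_t$, modulo those which vanish on $U\times X$ for some box $U$ containing $\bar e$. This ring is torsion-free and is generated by the classes of characteristic functions.

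Each $f\in M_t$ is $\Phi(\bar e)$ for some $\Phi:C_\alpha^k\to M(X)$ in $D_s$, and as before we may take the values of $\Phi$ to be uniformly bounded. For $\bar y\in C_\alpha^k$ and $J\subseteq\{1,\ldots,k\}$, let $\bar y^J$ have $l$-th entry $y_l$ if $l\in J$ and $e_l$ otherwise. Let $\Delta(f)$ be the class of the function
\[
(\bar y,x)\longmapsto\sum_J(-1)^{|J|}\Phi(\bar y^J)(x).
\]
By Lemma \ref{continuity} any two choices of $\Phi$ agree on a box containing $\bar e$, and a box containing $\bar e$ and $\bar y$ contains every $\bar y^J$. So $\Delta$ is a well defined homomorphism, and it lies in $D_t$.

Suppose $f\in M_u$ with $s\leq u<t$, and take $l$ with $e_l\notin u$. Then $f=\Psi(\bar e)$ for a function $\Psi$ which ignores its $l$-th argument. If $\lev(u)=\alpha$ we can take $\Psi\in D_s$, and otherwise we take the constant function, which lies in $D_u$. In either case Lemma \ref{continuity} shows that $\Phi=\Psi$ on a box containing $\bar e$. On that box the terms of the alternating sum cancel in pairs, and so $\Delta(f)=0$.

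Conversely suppose $\Delta(f)=0$. Choose $\bar y$, with no entry in $t$, in a box on which the alternating sum vanishes. Then $f=\sum_{J\neq\emptyset}\pm\Phi(\bar y^J)$. The term indexed by $J$ lies in $M_{u_J}$, where $u_J$ is the join of $s$ and the set of entries of $\bar y^J$. This support has level $\alpha$ and omits $e_l$ for $l\in J$, so $u_J\not\geq t$. Lemma \ref{separated} gives $f\in M_{<t}$.
\end{proof}

We turn to the Hawaiian earring group $\HEG$; see \cite{CC} or \cite{E1} for background. A \emph{word} is a linearly ordered set of \emph{positions} labeled by letters $a_n^{\pm1}$, $n\in\omega$, in which each $n$ is used finitely often. Isomorphic words are identified. The positions of a word have a canonical enumeration, since each is the $k$-th one labeled $a_n^{\pm1}$ for unique $n$ and $k$. A \emph{subword} is the restriction to an interval. A word is \emph{reduced} if no nonempty subword has trivial projection to every free group $F(a_0,\ldots,a_n)$.

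The elements of $\HEG$ are the reduced words. Any two can be written as concatenations $U_0V$ and $V^{-1}U_1$ with $U_0U_1$ reduced, and $U_0U_1$ is their product \cite[Section 1]{E1}. The group is torsion-free because it embeds in a product of free groups. These facts hold in ZF, as words are coded by reals, being reduced is absolute, and one may apply them in $L[z]$ for a real $z$ coding the words concerned. The subgroup $\Bd$ consists of the words in which the number of positions labeled $a_n^{\pm1}$ is bounded independently of $n$. The subgroup $\Scat$ consists of the words whose order contains no copy of $\Q$.

A \emph{cut} of a word $U$ is an initial segment of its positions. For cuts $x\subseteq y$ let $U[x,y]$ be the subword between them and let $U[y,x]$ be its inverse. An \emph{occurrence} of $V$ in $U$ is an ordered pair of cuts with $U[x,y]=V$. It maps the positions of $V$ to positions of $U$, preserving or reversing order. We will use the following evident fact:
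\begin{equation}\label{rigid}
\text{nested intervals which use each $n\in\omega$ equally often are equal.}
\end{equation}

\begin{definition} A subgroup $H\leq\HEG$ is \emph{full} if it contains all subwords of its elements. A set $\mathcal{U}$ of reduced words is \emph{independent over} $H$ if each word outside $H$ has in total at most one occurrence in the members of $\mathcal{U}$. A reduced word $U\notin H$ is \emph{simple over} $H$ if $\{U\}$ is independent over $H$.
\end{definition}

Both $\Bd$ and $\Scat$ are full. The next two lemmas are in the spirit of the ZFC proofs of their freeness in \cite{CC}, \cite{E2} and \cite{Z}, arranged so that no choices are made.

\begin{lemma}\label{extend} (ZF) Let $H$ be full and $\mathcal{U}$ independent over $H$. The group $H'$ generated by $H$ and the subwords of members of $\mathcal{U}$ is full. It is the free product of $H$ and a free group with a basis definable from $H$ and $\mathcal{U}$.
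\end{lemma}

\begin{proof} Call a word a \emph{piece} if it lies in $H$ or occurs in a member of $\mathcal{U}$. By the description of the product, $H'$ consists of the reduced words which are finite concatenations of pieces. In particular it is full.

For $U\in\mathcal{U}$ the condition $U[x,y]\in H$ is an equivalence relation on cuts with convex classes. We select a representative $r(x)$ of the class of each cut $x$. The empty cut $o$ represents its class. In any other class with more than one element, take the first position in the canonical enumeration which lies between two cuts of the class, and select the cut just before it. Since
\[
U[x,y]=U[x,r(x)]\,U[o,r(x)]^{-1}\,U[o,r(y)]\,U[r(y),y],
\]
the group $H'$ is generated by $H$ and the words $U[o,r]$ with $r\neq o$ a representative. Let $F$ be free on corresponding symbols $\tau_{U,r}$, and put $\tau_{U,o}=1$. We construct a left inverse $\psi$ of the natural surjection $H*F\to H'$.

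Put $\gamma_U(x)=\tau_{U,r(x)}U[r(x),x]\in H*F$. Let $\psi$ be the identity on $H$ and let $\psi(U[x,y])=\gamma_U(x)^{-1}\gamma_U(y)$. The two rules agree when $U[x,y]\in H$, and by independence the second is unambiguous otherwise. Thus $\psi$ is defined on pieces, respects inverses, and is multiplicative when a piece is cut in two. Any two decompositions of a word into pieces have a common refinement. So $\psi$ extends to a function on $H'$ which respects inverses and reduced concatenations, and by the description of the product it is a homomorphism. Finally $\psi(U[o,r])=\tau_{U,r}$.
\end{proof}

\begin{lemma}\label{simple} (ZF) If $H$ is full and $W\notin H$ belongs to $\Bd$ or to $\Scat$, then some word which is simple over $H$ occurs in $W$.
\end{lemma}

\begin{proof} Let $W\in\Bd$. An occurrence of a nonempty word is determined by the image of any one position: the sign of the letter gives the direction, and (\ref{rigid}) gives the two ends. So there is a bound on the number of occurrences in $W$ of nonempty words. Take $U\notin H$ with the greatest number of occurrences in $W$.

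Suppose that some $V\notin H$ occurs twice in $U$, and let $p<q$ be the two images of one position of $V$. Composing either of these occurrences with the occurrences $e$ of $U$ in $W$ gives distinct occurrences of $V$ in $W$, and by maximality gives them all. So the finite sets $\{e(p)\}_e$ and $\{e(q)\}_e$ coincide. Write their least element as $e(p)=e'(q)$. Then $e$ preserves order and $e'$ reverses it. If $Q$ is the subword of $U$ from $p$ to $q$ inclusive, then both $Q$ and $Q^{-1}$ are read in $W$ rightwards from $e(p)$. By (\ref{rigid}) we get $Q=Q^{-1}$, which is impossible in a torsion-free group. Hence $U$ is simple.

Now let $W\in\Scat$ and suppose no simple word occurs in $W$. Note that a reduced word outside $H$ whose proper initial segments all lie in $H$ is simple. Indeed only its final segments can spell words outside $H$, so (\ref{rigid}) and torsion-freeness apply. The same holds with ``initial'' and ``final'' exchanged.

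We claim that each subword $U\notin H$ of $W$ can be cut into two words outside $H$. Let $o$ and $z$ be its first and last cuts, and let $x$ be the union of the cuts $y$ with $U[o,y]\in H$. Then $U[o,x]\in H$, since otherwise it would be simple. So $U[x,z]\notin H$, and as this word is not simple there is $y\supsetneq x$ with $U[y,z]\notin H$. Also $U[o,y]\notin H$, which proves the claim.

Thus every such $U$ can also be cut into three words outside $H$. Call positions $p<q$ of $W$ \emph{distant} if the subword from $p$ to $q$ inclusive is outside $H$. Cutting into three shows that a distant pair exists, and that between any distant pair lies a position distant from both. Repeatedly taking the first such position in the canonical enumeration produces a copy of $\Q$ in $W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consistency}] We show that (1)--(4) hold in $N$ for both values of $\ell$. Lemma \ref{basicfacts} gives (1), and gives DC when $\ell=\omega_1$. By Lemmas \ref{glue}, \ref{separated} and \ref{layers}, each $M(X)$ has a basis which lies in $D$, and hence in $N$. This proves (2) and (3).

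For (4), let $\Gamma$ be the group $\Bd$ or $\Scat$ of $N$. Words, cuts and fullness are now understood in $N$. Let $H\in D_\emptyset$ be a full proper subgroup of $\Gamma$. Call a reduced word outside $H$ \emph{tight} if it has a first position, and either it has a last position or all its proper initial segments lie in $H$.

A tight word occurs in every reduced $W\notin H$. This is clear if some subword with first and last positions lies outside $H$. Otherwise fix a position of $W$. One of the two words read from that position to the ends of $W$ lies outside $H$, and it is tight. Moreover, if $W\in D_t$ then each tight word occurring in $W$ lies in $D_t$. It is determined by its starting position and direction, together with either its last position or the fact that it is the shortest such word outside $H$.

Consider the supports $t$ which are minimal subject to $D_t\cap(\Gamma\setminus H)\neq\emptyset$. A word outside $H$ which occurs in a simple word is simple. So by Lemma \ref{simple} and the preceding paragraph, each such $D_t$ contains a word of $\Gamma$ which is simple over $H$. Let $U_t$ be the least one, and let $\mathcal{U}$ be the set of all the $U_t$. It is nonempty and lies in $N\cap D_\emptyset$.

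The set $\mathcal{U}$ is independent over $H$. Otherwise, as each $U_t$ is simple, some word outside $H$ occurs in both $U_t$ and $U_u$ with $t\neq u$. We may take this word to be tight, and then it lies in $D_t\cap D_u$. Its least support, given by Lemma \ref{least}, equals both $t$ and $u$ by their minimality, a contradiction.

Applying Lemma \ref{extend} in $N$ gives a full group $H'\in D_\emptyset$ with $H<H'\leq\Gamma$, and a basis for a free group $F$ with $H'=H*F$. Both are defined uniformly from $H$ and $\vec C$. Start with the trivial group and iterate, taking unions at limit stages, until $\Gamma$ is reached. The union of the successive bases freely generates $\Gamma$. It lies in $D_\emptyset$, and therefore in $N$.
\end{proof}

\end{section}

\begin{thebibliography}{BCSWY}

\bibitem[A]{A} D. Asgeirsson, \emph{Towards solid abelian groups: a formal proof of N\"obeling's theorem}, arXiv:2309.07252.

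\bibitem[Be]{Be} G. M. Bergman, \emph{Boolean rings of projection maps}, J. London Math. Soc. (2) 4 (1972), 593--598.

\bibitem[BSWY]{BSWY} M. Beriashvili, R. Schindler, L. Wu, L. Yu, \emph{Hamel bases and well-ordering the continuum}, Proc. Amer. Math. Soc. 146 (2018), 3565--3573.

\bibitem[Bl1]{Bl1} A. Blass, \emph{Existence of bases implies the axiom of choice}, Contemp. Math. 31 (1984), 31--33.

\bibitem[Bl2]{Bl2} A. Blass, \emph{Specker's theorem for N\"obeling's group}, Proc. Amer. Math. Soc. 130 (2002), 1581--1587.

\bibitem[Ble]{Ble} M. N. Bleicher, \emph{Some theorems on vector spaces and the axiom of choice}, Fund. Math. 54 (1964), 95--107.

\bibitem[BCSWY]{BCSWY} J. Brendle, F. Castiblanco, R. Schindler, L. Wu, L. Yu, \emph{A model with everything except for a well-ordering of the reals}, preprint, 2018.

\bibitem[CC]{CC} J. W. Cannon, G. R. Conner, \emph{The combinatorial structure of the Hawaiian earring group}, Topology Appl. 106 (2000), 225--271.

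\bibitem[Ch]{Ch} S. U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. 97 (1960), 457--473.

\bibitem[CS]{CS} S. M. Corson, S. Shelah, \emph{Deeply concatenable subgroups might never be free}, arXiv:1804.05538.

\bibitem[E1]{E1} K. Eda, \emph{Free $\sigma$-products and noncommutatively slender groups}, J. Algebra 148 (1992), 243--263.

\bibitem[E2]{E2} K. Eda, \emph{Free subgroups of the fundamental group of the Hawaiian earring}, J. Algebra 219 (1999), 598--605.

\bibitem[G]{G} Z. Guo, \emph{Bases over a fixed field and the axiom of choice}, arXiv:2612.11596.

\bibitem[HLa]{HLa} J. D. Halpern, H. L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. 124 (1966), 360--367.

\bibitem[HLe]{HLe} J. D. Halpern, A. L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Proc. Sympos. Pure Math. 13, Part I (1971), 83--134.

\bibitem[J]{J} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

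\bibitem[LZ]{LZ} P. B. Larson, J. Zapletal, \emph{Geometric Set Theory}, Amer. Math. Soc., 2020.

\bibitem[Ni]{Ni} M. A. Niemiro, \emph{Nielsen-Schreier implies choice}, arXiv:2612.02977.

\bibitem[No]{No} G. N\"obeling, \emph{Verallgemeinerung eines Satzes von Herrn E. Specker}, Invent. Math. 6 (1968), 41--55.

\bibitem[P]{P} D. Pincus, \emph{Adding dependent choice to the prime ideal theorem}, Logic Colloquium 76, North-Holland, 1977, 547--565.

\bibitem[Sp]{Sp} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugaliae Math. 9 (1950), 131--140.

\bibitem[Z]{Z} A. Zastrow, \emph{The non-abelian Specker-group is free}, J. Algebra 229 (2000), 55--85.

\end{thebibliography}

\end{document}
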